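\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theo}[equation]{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\BMW}{\mathcal{BMW}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

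\title{On the structure of the Funar algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We determine, for every $n\geq 7$, the abelian group underlying Funar's cubic quotient $K_n$ of the group ring of the braid group. Its order is $8^{(2n-1)!!+n!-1}$. The main step is to show that, in characteristic 2 and for all $n\geq 3$, $K_n$ is the ternary Birman-Wenzl-Murakami algebra of Cabanes and Marin. This answers one of their questions.

\section{Introduction}

Let $B_n$ be the braid group with Artin generators $s_1,\dots,s_{n-1}$, and let $\Gamma_n$ be its quotient by the relations $s_i^3=1$. The group $\Gamma_3$ has order 24 and contains a normal quaternion subgroup $Q_8$. Writing $\qq$ for the sum of the elements of $Q_8$, the Funar algebra is
$$K_n=\Z\Gamma_n/(\qq).$$
It was introduced in \cite{F}, where it is shown to be a finitely generated $\Z$-module, although $\Gamma_n$ is infinite for $n\geq 6$. A deformation of it was defined in \cite{BF}.

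Cabanes and Marin \cite{CM} proved that $K_n$ is finite for $n\geq 5$ and is a 2-group for $n\geq 7$. In characteristic 2 they constructed two quotients of it, the ternary Hecke algebra $\cH_n$, of dimension $3(n!-1)$, and the ternary Birman-Wenzl-Murakami algebra $\BMW_n$, whose dimension they left open. They also found by computer the 2-primary part of $K_n$ for $n\leq 5$, and asked whether $K_n$ and $\BMW_n$ agree in the limit. Later, Orevkov \cite{O} computed the universal Markov trace on the tower $(K_n)$. Marin showed that the generic deformation vanishes on five strands \cite{M1}, and extended $\cH_n$ to general parameters \cite[\S 2.6]{M2}.

To our knowledge, neither the order of $K_n$ nor its dimension in characteristic 2 was known for any $n\geq 6$. Funar's spanning set has $\prod_{i\leq n}(2^i-1)$ elements (see \cite[Remark 2.2]{O}), which is far more than the true dimension.

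\subsection{Statement of the main results}

Let $c_n=\frac{1}{n+1}\binom{2n}{n}$ be the Catalan number and $(2n-1)!!=1\cdot 3\cdots(2n-1)$. The following theorem makes the finiteness theorem of \cite{CM} exact (see section \ref{secZ}).

\begin{theoA}
For $n\geq 7$, the abelian group $K_n$ is isomorphic to
$$\Big((\Z/2)^{(2n-1)!!-n!-2c_n+3}\times(\Z/4)^{n!-2c_n+2}\times(\Z/8)^{2c_n-4}\times\Z/16\Big)^3 .$$
In particular $|K_n|=8^{(2n-1)!!+n!-1}$. For $n=5,6$ the same formula gives the 2-primary part of $K_n$. For $n\geq 5$ the natural map $K_n\to K_{n+1}$ is injective on 2-primary parts.
\end{theoA}

For instance $K_7\simeq\big((\Z/2)^{129240}\times(\Z/4)^{4184}\times(\Z/8)^{854}\times\Z/16\big)^3$. The case $n=5$ is due to \cite{CM}, and the value 16 of the exponent already follows from \cite{CM} and \cite{O}.

The main step is to determine the algebra in characteristic 2 (see sections \ref{secternary} to \ref{secchar2}).

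\begin{theoB}
For all $n\geq 3$, the natural map $\F_4\otimes K_n\to\BMW_n$ is an isomorphism, and
$$\dim \F_4\otimes K_n=3\big((2n-1)!!-2c_n+2\big).$$
\end{theoB}

This settles problems 5 and 6 of \cite[\S 1.2]{CM}: the two algebras agree at every rank, and the defining ideal of $\BMW_n$ is generated by $\qq$. We also obtain the following result on their problem 4 (see proposition \ref{propL}). It was checked by computer for $n=7$ in \cite[Lemma 6.12]{CM}, where it is also shown that 6 cannot be replaced by 5.

\begin{theoC}
In the Hecke algebra over $\F_4$ whose eigenvalues are two distinct cube roots of 1, the intersection of the two Temperley-Lieb ideals is generated, for all $n\geq 6$, by the corresponding intersection on 6 strands.
\end{theoC}

The proofs of Theorems A and B are inductions starting from the computer results of \cite{CM} on five strands. These and the other results we borrow are stated in section \ref{secreminder}; no further computer calculation is used. The idea of controlling this tower from a bounded number of strands was used for traces in \cite{F,O}. One-dimensional ideals need separate attention in our inductions. That such ideals can appear when the relations of the Birman-Wenzl algebra are weakened was observed by Marin and Wagner \cite{MW}.

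\subsection{Open problems}

We leave two questions open.
\begin{enumerate}
\item What is the exponent of the 3-primary parts of $K_5$ and $K_6$? Their reductions modulo 3 are known \cite[Theorem 4.9]{CM}, so this is all that is missing to know the group $K_n$ for every $n$.
\item Can the case $n=5$ be proved without a computer?
\end{enumerate}

\subsection{Notations}

Let $O=\Z_2[j]$, where $\Z_2$ is the ring of 2-adic integers and $j^2+j+1=0$. Put $k=O/2O=\F_4$, $\mu_3=\{1,j,j^2\}$, and
$$\Lambda_n=O\otimes K_n,\qquad A_n=k\otimes K_n .$$
For $\alpha\in\mu_3$, let $\chi_\alpha$ be the character $s_i\mapsto\alpha$, and let $p_i^\alpha=\frac13(1+\alpha^{-1}s_i+\alpha s_i^{-1})\in O\Gamma_n$ be the projector onto the $\alpha$-eigenspace of $s_i$. We abbreviate
$$e_i=p_i^1,\qquad x_i=p_i^j,\qquad y_i=p_i^{j^2},$$
$$r=e_1x_2e_1,\qquad r'=e_1y_2e_1,\qquad w=x_1e_2x_1,\qquad u=x_1e_2y_1,\qquad u'=y_1e_2x_1 .$$

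We call \emph{symmetries} the six automorphisms $s_i\mapsto\alpha s_i^{\pm1}$ of $O\Gamma_n$. They fix $\qq$ and permute the three projectors in all possible ways. The \emph{reversal} is the antiautomorphism fixing each $s_i$. It also fixes $\qq$.

Ideals are two-sided unless otherwise stated, and $(a)$ is the ideal generated by $a$. A product of subspaces denotes the span of the products. Elements keep their names in quotients, and in a formula about $n$ strands $A_l$ stands for its image. We write $A_{[a,b]}$ for the copy of $A_{b-a+1}$ on the strands $a,\dots,b$, and $A^{(l)}=A_{[n-l+1,n]}$ for the copy on the last $l$ strands. The same conventions apply to the other towers of algebras and ideals. We always put $m=n-1$.

\section{Reminder on the known quotients}\label{secreminder}

\subsection{The algebras $K_n$ and $\cH_n$}

For $\{\alpha,\beta,\gamma\}=\mu_3$, the quotient $\hat H_n(\alpha,\beta)=O\Gamma_n/(p_1^\gamma)$ is a Hecke algebra, free of rank $n!$ over $O$. Let $H_n(\alpha,\beta)$ be its reduction modulo 2. We abbreviate $H_n=H_n(j,j^2)$ and $\sH_n=H_n(1,j)$, and put $\bb=s_1s_2^{-1}+s_2^{-1}s_1+s_1^{-1}s_2+s_2s_1^{-1}$.

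\begin{theo}[Funar, Cabanes-Marin]\label{known}\
\begin{enumerate}
\item \cite[Proposition 4.2]{CM} $A_{n+1}=A_n+A_ns_nA_n+A_ns_n^{-1}A_n$.
\item \cite[Theorem 5.2, Proposition 5.7]{CM} For $n\geq3$, $\cH_n=A_n/(\bb)$ is the subalgebra of $H_n(j,j^2)\times H_n(1,j)\times H_n(1,j^2)$ on which the two copies of each $\chi_\alpha$ agree. Its dimension is $3(n!-1)$.
\item \cite[\S 1.1]{CM} $K_n$ is finite for $n\geq5$, and is a 2-group for $n\geq 7$.
\item \cite[Theorem 4.5, Propositions 4.6 and 4.17]{CM} The dimensions of $A_3,A_4,A_5$ are $21$, $237$, $2589$, and
$\Z_2\otimes K_5\simeq\big((\Z/2)^{744}\times(\Z/4)^{38}\times(\Z/8)^{80}\times\Z/16\big)^3$.
\end{enumerate}
\end{theo}

\begin{lemma}[Orevkov]\label{eight}
For all $n$, one has $8\neq0$ in $\Lambda_n$.
\end{lemma}
\begin{proof}
By \cite[Corollary 2.5]{O} there is a Markov trace on the tower $(K_n)$ which sends 1 to 1 and takes values in $\Z[a,b]/(16,\,4(a^2+b),\,4(b^2+a),\,f)$, where $f=a^3+b^3+ab-3$. Suppose that 8 vanishes in this ring. Since $\Z[a,b]/(f)$ is torsion-free, 2 then belongs to $(4,a^2+b,b^2+a,f)$. Setting $a=b=-1$ modulo 4 gives a contradiction.
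\end{proof}

\subsection{Birman-Wenzl algebras}

Let $\hat W_n$ be the quotient of $O\Gamma_n$ by the two relations $e_1s_2^{\pm1}e_1=-\frac13e_1$. After adjoining $\mathrm i=\sqrt{-1}$, it becomes the Birman-Wenzl algebra with generators $\mathrm is_i$ and $3e_i$ and parameters $q=\mathrm ij$, $\lambda=\mathrm i$, in the presentation recalled in \cite[\S 6.1]{CM}. It is therefore free over $O$ of rank $(2n-1)!!$, by \cite{Mo}. Its reduction modulo 2 is
$$W_n=k\Gamma_n/(r,r'),$$
which is a quotient of $A_n$ \cite[Proposition 6.2]{CM}. This is the algebra of tangles in which $e_i$ is the cap-cup and closed loops have the value 1.

Put $J_n=(e_1)\subset W_n$, so that $W_n/J_n=H_n$. The quotients $T_n=W_n/(y_1)$ and $T'_n=W_n/(x_1)$ are Temperley-Lieb algebras on the generators $e_i$, of dimension $c_n$. We use the following standard facts. The first three are read off from the tangle description \cite{Mo}.

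\begin{itemize}
\item[(W1)] If $|i-i'|=1$ and $\eps=\pm1$, then $e_ie_{i'}e_i=e_i$ and $s_i^\eps s_{i'}^\eps e_i=e_{i'}e_i$. The reversed relations hold too.
\item[(W2)] $W_m$ embeds in $W_n$, the map $z\mapsto e_mz$ is a bijection $W_m\to e_mW_n$, and $e_mW_ne_m=e_mW_{m-1}$. The same holds for $T_n$ and $T_n'$.
\item[(W3)] For $a<b$ define $e_{a,b}$ by $e_{a,a+1}=e_a$ and $e_{a,b+1}=s_be_{a,b}s_b^{-1}$. Then $e_{a,b}=s_a^{-1}e_{a+1,b}s_a$ if $a+1<b$. The $e_{a,b}$ generate $J_n$ as a left ideal, and also as a right ideal.
\item[(W4)] \cite{X,E} The bimodule $J_n$ has a filtration with quotients $D\otimes_kD'$, where $D$, $D'$ are left and right cell modules satisfying $J_nD=D$ and $D'J_n=D'$.
\item[(W5)] \cite{GL} The ideals $J_{n,f}=(e_1e_3\cdots e_{2f-1})$, $f\geq1$, filter the ideal $(e_1)$ of $T_n$, with quotients $\Delta_f\otimes_k\Delta'_f$. Here $\Delta_f=(T_n/J_{n,f+1})e_1e_3\cdots e_{2f-1}$, and $\Delta'_f$ is the right module obtained by reversal. We put $J_{n,f}=0$ if $2f>n$.
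\end{itemize}

For $\gamma\in\mu_3$, let $\hat W_n^\gamma$ and $W_n^\gamma$ be obtained from $\hat W_n$ and $W_n$ by a symmetry sending $p_i^1$ to $p_i^\gamma$. By definition \cite[Definition 6.4]{CM}, $\BMW_n$ is the image of $A_n$ in $W_n^1\times W_n^j\times W_n^{j^2}$.

\section{The ternary Birman-Wenzl algebra}\label{secternary}

In this section $n\geq3$, and we compute the dimension of $\BMW_n$.

\begin{defi}
Let $M_n^\gamma$ be the ideal of $A_n$ generated by the two elements $p_1^\alpha p_2^\gamma p_1^\beta$ with $\{\alpha,\beta,\gamma\}=\mu_3$. Let $I_n$ be the image of $M_n^1=(u,u')$ in $W_n$. We also put
$$\tilde I_n=\Ker(W_n\to T_n\times T_n'),\qquad \fc_n=\Ker\chi_j\cap\Ker\chi_{j^2}\subset H_n .$$
\end{defi}

\begin{lemma}\label{lemM}
The ideal $M_n^\gamma$ vanishes in $W_n^\alpha$ for $\alpha\neq\gamma$, and $(\bb)=M_n^1+M_n^j+M_n^{j^2}$.
\end{lemma}
\begin{proof}
Using the symmetries and the reversal, the first claim reduces to $e_1x_2y_1=0$ in $W_3$. By (W1), $e_1s_2^\eps y_1=e_1e_2s_1^{-\eps}y_1=j^\eps e_1e_2y_1$, so $e_1x_2y_1=2e_1e_2y_1=0$.

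The six elements $p_1^\alpha p_2^\gamma p_1^\beta$ vanish in the three Hecke algebras, so they lie in $(\bb)$. They are nonzero, because the nine tangles $s_1^ae_2s_1^b$ form a basis of $J_3$. They belong to distinct summands $p_1^\alpha A_3p_1^\beta$, so they are independent. As the ideal $(\bb)$ of $A_3$ has dimension $21-15=6$, they span it.
\end{proof}

\begin{prop}\label{propI}\
\begin{enumerate}
\item $W_n/I_n$ is the subalgebra of $H_n\times T_n\times T_n'$ on which the two copies of each $\chi_\alpha$ agree. In particular $I_n=\tilde I_n\cap J_n$ and $\tilde I_n/I_n=\fc_n$.
\item $e_mI_n=e_m\tilde I_m$ and $e_mI_ne_m=e_m\tilde I_{m-1}$.
\item $\dim\BMW_n=3((2n-1)!!-2c_n+2)$.
\item The kernel $N_n$ of $A_n\to\BMW_n$ is the sum of the kernels of the maps $M_n^\gamma\to W_n^\gamma$. It is zero for $n\leq 5$.
\end{enumerate}
\end{prop}
\begin{proof}
By lemma \ref{lemM}, $I_n$ is the image of $(\bb)$, so $W_n/I_n=\cH_n/(r,r')$. The element $r$ vanishes in $H_n(j,j^2)$ and in $H_n(1,j^2)$. The ideal it generates in $\cH_n$ is therefore the kernel of $H_n(1,j)\to T_n$, placed in a single factor. The same holds for $r'$ and $H_n(1,j^2)\to T'_n$. This proves (i), and (ii) follows from (i) and (W2).

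Each of the three Hecke algebras is a quotient of some $W_n^\gamma$, so $N_n\subset(\bb)$. By lemma \ref{lemM}, the image of $(\bb)$ in $\prod_\gamma W^\gamma_n$ is the product of the images of the $M_n^\gamma$. This gives the description of $N_n$, and also $\dim\BMW_n=3(n!-1)+3\dim I_n$. By (i) we have $\dim I_n=(2n-1)!!-n!-2c_n+3$, whence (iii). For $n=3,4,5$ the formula gives $21$, $237$, $2589$, so $N_n=0$ by theorem \ref{known} (iv).
\end{proof}

\section{Local ideals}\label{seclocal}

We show here that an ideal generated on three strands is a $W_n$-bimodule as soon as it is one on five strands.

\begin{lemma}\label{cosets}
If $a,b\geq1$ and $a+b\leq n$, then $A_n=A_{n-a}\,A^{(a+b)}A_{n-b}$.
\end{lemma}
\begin{proof}
By theorem \ref{known} (i) and induction, $A_{l+1}=\sum A_l\sigma_l$, where $\sigma_l$ is either empty or of the form $s_l^{\pm1}s_{l-1}^{\pm1}\cdots s_i^{\pm1}$. Hence $A_n=\sum A_{n-a}\sigma_{n-a}\cdots\sigma_{n-1}$. Write $\sigma_l=\sigma_l'\sigma_l''$, where $\sigma_l''$ consists of the letters of index at most $l-b$. Then $\sigma''_l$ commutes with $\sigma'_{l'}$ for $l'>l$. The product of the $\sigma'_l$ lies in $A^{(a+b)}$, and the product of the $\sigma''_l$ lies in $A_{n-b}$.
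\end{proof}

\begin{defi}
Let $R$ be a quotient ring of $\Lambda_n$. An ideal $P$ of $R$ is \emph{local} if $2P=0$ and $P$ is generated by the image $P_3$ of an ideal of $O\Gamma_3$.
\end{defi}

Such an ideal is an $A_n$-bimodule. We put $P_l=A_lP_3A_l$ for $l\geq 3$, and define $P_{[a,b]}$ and $P^{(l)}$ by shifting the strands. The space $P_{[a,b]}$ is conjugate to $P_{b-a+1}$, and it commutes with $s_i$ for $i\leq a-2$ and for $i\geq b+1$.

\begin{prop}\label{local}
Let $n\geq5$, and let $P$ be a local ideal such that $r$ and $r'$ annihilate $P_5$ on both sides. Then $P$ is a $W_n$-bimodule, and $e_mP=W_{m-1}\,e_mP^{(5)}\,W_m$.
\end{prop}
\begin{proof}
Put $\cV=A_{n-2}\,e_mP^{(4)}A_n$. Let $\rho$ stand for either $e_mx_{m-1}e_m$ or $e_my_{m-1}e_m$; these are conjugate to $r$ and $r'$.

\emph{Step 1: $\rho\cV=0$.} By lemma \ref{cosets}, $A_{n-2}=A_{n-3}A_{[n-4,n-2]}A_{n-4}$. The first factor commutes with $\rho$, and the last one commutes with $e_mP^{(4)}$. Hence $\rho\cV\subset A_n\,\rho P^{(5)}A_n=0$.

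\emph{Step 2: $e_mA_n\cV\subset\cV$.} Since $A_n=A_{n-2}A^{(4)}A_{n-2}$, it is enough to prove $e_mA^{(4)}\cV\subset\cV$. In this step we renumber the last three generators as $s_1,s_2,s_3$. Let $C$ be the algebra generated by $s_2,s_3$, and $C'$ the one generated by $s_1,s_2$. The space $\cV$ is stable under $s_1$ and is fixed pointwise by $s_3$ and $e_3$. Conjugating theorem \ref{known} (i) by a half twist gives
$$C=\sum_{\eps=0,\pm1} k[s_3]\,s_2^\eps\, k[s_3],\qquad A^{(4)}=\sum_{\eps=0,\pm1} Cs_1^\eps C .$$

Let $v\in\cV$. Step 1 gives $e_3Cv=kv$, hence $\rho Cv=0$. So $Cv$ is a $W_3$-module, and (W1) may be used in it. Put $v'=e_2v=s_3s_2v$. Then $v'=\sigma s_1^{-1}v$ with $\sigma=s_3s_2s_1$, and $\sigma C\sigma^{-1}=C'$. As $s_1^{-1}v\in\cV$, the space $C'v'$ is also a $W_3$-module. Put $v''=e_1v'=s_2s_1s_3s_2v$. For $\eps=\pm1$, (W1) gives
$$s_2^\eps v=s_3^{-\eps}v',\qquad s_1^\eps v'=s_2^{-\eps}v'',\qquad e_3v'=v,\qquad e_3v''=e_1v .$$

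Let $\cV'$ and $\cV''$ be the spaces of all $v'$ and of all $v''$. The braid relations give $s_3v''=(s_1v)''$, so $\cV''$ is stable under $s_3$. The first identity gives $C\cV=\cV+k[s_3]\cV'$, and the second then gives $A^{(4)}\cV\subset C\cV+C\cV''$. Now $e_3C\cV=\cV$. The space $e_3C\cV''$ is spanned by the elements $e_3v''=e_1v$ and $e_3s_2^\eps v''=e_3s_1^{-\eps}v'=s_1^{-\eps}v$, which lie in $\cV$.

\emph{Step 3: $e_mP=\cV$.} The bimodule $\mathcal L=A_n\cV$ satisfies $e_m\mathcal L=\cV$ by step 2, so we must show that $e_mP\subset\mathcal L$. Since $A_n=A_{n-2}A^{(5)}A_{n-3}$ and $P=A_nP^{(3)}A_n$, we have $e_mP=A_{n-2}e_mP^{(5)}A_n$. By conjugation, it remains to see that $J_5P_5\subset\mathcal L$, knowing that $J_4P_4\subset\mathcal L$. By (W3) it suffices to consider $e_{a,b}P_3$ for $b\leq5$. The case $b\leq4$ is clear. The remaining cases are
$$e_{a,5}P_3=s_4(e_{a,4}P_3)s_4^{-1}\quad(a\leq3),\qquad e_4P_3=e_4e_3e_4P_3=e_4(e_3P_3)e_4 .$$

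Steps 1 and 3 give $\rho P=\rho e_mP=0$, and the reversal gives $P\rho=0$. So $P$ is a $W_n$-bimodule. Finally, inserting $A_n=A_{n-4}A^{(5)}A_m$ in the definition of $\cV$ gives the formula for $e_mP$.
\end{proof}

\section{Characteristic 2}\label{secchar2}

This section proves Theorem B. By proposition \ref{propI}, we have to show that $N_n=0$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lemc}
Let $l\geq3$ and $t_l=s_{l-2}+s_{l-1}\in H_l$.
\begin{enumerate}
\item $\fc_l=\fc_{l-1}+H_{l-1}t_lH_{l-1}$. Moreover $\fc_3=H_2t_3H_2$ and $\fc_4=H_3t_4H_3$.
\item As a left ideal, $\fc_l$ is generated by the elements $s_i+s_{i'}=x_i+x_{i'}=y_i+y_{i'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first formula follows from $H_l=H_{l-1}+H_{l-1}t_lH_{l-1}$ and $t_l\in\fc_l$. We have $\fc_2=0$. The element $s_1t_4+t_4s_1=s_1s_2+s_2s_1$ generates the ideal $\fc_3$, since commuting $s_1,s_2$ are equal by the braid relation. This proves (i).

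For (ii), the quotient of $H_l$ by the left ideal in question is spanned by $1$ and $s_1$, because $s_is_1\equiv s_i^2=s_i+1\equiv s_1+1$.
\end{proof}

\begin{lemma}\label{lemext}
Let $n\geq5$, and let $N$ be a 1-dimensional $W_n$-bimodule annihilated by $e_1$ on both sides. Then $\Ext^1(I_n,N)=0$ in the category of $W_n$-bimodules.
\end{lemma}
\begin{proof}
Write $N=\chi\otimes\chi'$ with $\chi,\chi'\in\{\chi_j,\chi_{j^2}\}$. Let $\bar J\subset T_n$ and $\bar J'\subset T_n'$ be the ideals generated by $e_1$. Proposition \ref{propI} (i) gives an exact sequence
$$0\to I_n\to J_n\to\bar J\oplus\bar J'\to\chi_1\otimes\chi_1\to0 .$$
It is thus enough to show that $\Ext^1(J_n,N)$, $\Ext^2(\bar J\oplus\bar J',N)$ and $\Ext^3(\chi_1\otimes\chi_1,N)$ vanish. We use the K\"unneth formula
$$\Ext^*(D\otimes D',N)=\Ext^*_{W_n}(D,\chi)\otimes\Ext^*_{W_n}(D',\chi').$$
For the modules in (W4) we have $\Hom(D,\chi)=\Hom(D',\chi')=0$, so the first group vanishes. For the other two, (W5), the symmetry $s_i\mapsto s_i^{-1}$ and the reversal reduce us to showing that $\Hom(D,\chi)=\Ext^1(D,\chi)=0$ for $D=\chi_1$ and $D=\Delta_f$. The vanishing of $\Hom$ is clear. Consider an extension $0\to\chi\to\tilde D\to D\to0$, with $\chi=\chi_\beta$.

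Suppose first that $p_1^\beta D=0$. Then each $p_i^\beta$ acts on $\tilde D$ as a projector onto the line $\chi$. Two commuting projectors with the same image are equal, and the commutation graph of $s_1,\dots,s_{n-1}$ is connected for $n\geq5$. So all the $p_i^\beta$ act as the same projector. This projector commutes with every $s_i$, and it splits the extension.

The only remaining case is $D=\Delta_f$, $\beta=j$. The idempotents $y_1$ and $e_1e_3\cdots e_{2f+1}$ (the latter if $2f+2\leq n$) annihilate both $D$ and $\chi$, hence also $\tilde D$. So $\tilde D$ is a module over $T_n/J_{n,f+1}$, over which $\Delta_f$ is projective.
\end{proof}

\subsection{A minimal counterexample}

Suppose that $N_n\neq0$, with $n$ minimal. Then $n\geq6$. Let $R$ be the quotient of $A_n$ by a maximal proper sub-bimodule of $N_n$. The image $N$ of $N_n$ in $R$ is a simple bimodule. Let $M^\gamma$ be the image of $M_n^\gamma$ in $R$, and put $M=M^1$.

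By proposition \ref{propI} (iv), $N$ is contained in some $M^\gamma$. Applying a symmetry, we may assume $N\subset M$. We then have an exact sequence
\begin{equation}\label{seqM}
0\to N\to M\to I_n\to0 .
\end{equation}
The ideal $M$ is local, and $M_l\to I_l$ is bijective for $l<n$ by minimality. Proposition \ref{local} therefore applies, and $M$ is a $W_n$-bimodule.

\begin{prop}\label{propeN}
One has $e_1N=Ne_1=0$.
\end{prop}
\begin{proof}
By reversal it is enough to treat $e_1N$. Suppose $e_1N\neq0$. As $N$ lies in the ideal $(r,r')$ of $R$, we have $MN=0$, that is $I_nN=0$. Now $I_n$ contains the product $(e_1)(x_1)(y_1)$, and $N$ is simple. Hence
\begin{equation}\label{xory}
x_1N=0\quad\text{or}\quad y_1N=0 .
\end{equation}

Consider the $(W_{m-1},W_m)$-bimodule $X=e_mM/e_mM_m$. By (W2) and proposition \ref{propI}, we have a surjection $e_mM\to e_mI_n\simeq\tilde I_m$ with kernel $e_mN$, and it maps $e_mM_m$ bijectively onto $I_m$. It induces an exact sequence
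$$0\to e_mN\to X\xrightarrow{\ \pi\ }\fc_m\to0 .$$
We will show that $\dim X\leq m!-2=\dim\fc_m$, which is a contradiction.

For $l=4,5$, let $X^{(l)}$ be the image of $e_mM^{(l)}$ in $X$. Since $M^{(l)}\simeq I^{(l)}$, the map $\pi$ sends $X^{(l)}$ bijectively onto $\fc_{[n-l+1,m]}$. Let $\theta\in X^{(4)}$ be the element lying over $t=s_{m-2}+s_{m-1}$. It commutes with $W_{m-3}$. Proposition \ref{local} and lemma \ref{lemc} (i) give
$$X=W_{m-1}X^{(5)}W_m=W_{m-1}\,\theta\, W_m .$$

\emph{Step 1: $X$ is an $(H_{m-1},H_m)$-bimodule.} By (W3) we must check that $e_{a,b}\theta=0$ for $b\leq m-1$, and that $\theta e_{a,b}=0$ for $b\leq m$. After conjugating by an element of $\Gamma_{m-3}$, we may assume that either $a\geq m-3$ or $e_{a,b}=e_{m-4}$. In the first case the product lies in $X^{(5)}$ and is killed by $\pi$, so it is zero. In the second case,
$$\theta e_{m-4}=e_{m-4}\theta=e_{m-4}(e_{m-3}\theta)e_{m-4}=0 .$$

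In particular $e_mNe_1=0$, so $e_mNe_m=0$ and $e_mMe_m\simeq\tilde I_{m-1}$. This space contains $e_mM_{m-1}\simeq I_{m-1}$. Its image $X_1$ in $X$ is therefore an $H_{m-1}$-bimodule which $\pi$ maps bijectively onto $\fc_{m-1}$. We write $c\mapsto[c]$ for the inverse map. If $c\in\fc_{[m-3,m-1]}$, then $c$ lifts to $e_mM^{(5)}e_m$, so $[c]\in X^{(5)}$.

\emph{Step 2: $[c]\,t=c\,\theta$ for all $c\in\fc_{m-1}$.} The map $d(c)=[c]t-c\theta$ is left $H_{m-1}$-linear, with values in $e_mN$. It vanishes on $s_{m-3}+s_{m-2}$, since both terms then lie in $X^{(5)}$.

If $|i-i'|\geq2$, the element $c=s_i+s_{i'}=x_i+x_{i'}=y_i+y_{i'}$ is idempotent, and it annihilates $N$ by (\ref{xory}). Hence $d(c)=c\,d(c)=0$. The pairs $\{i,i'\}$ treated so far form a connected graph on $\{1,\dots,m-2\}$, because $m-2\geq3$. So $d$ vanishes on every $s_i+s_{i'}$, and $d=0$ by lemma \ref{lemc} (ii).

\emph{Step 3: counting.} Put $X_2=X_1+H_{m-1}\theta H_{m-1}$. The element $\theta$ commutes with $s_i$ for $i\leq m-4$, and in $X^{(5)}$ we have
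$$s_{m-3}\theta+\theta s_{m-3}=[s_{m-3}s_{m-2}+s_{m-2}s_{m-3}]\in X_1 .$$
So $\theta$ commutes with $H_{m-2}$ modulo $X_1$, and $X_2/X_1$ is a quotient of $H_{m-1}\otimes_{H_{m-2}}H_{m-1}$. This gives
$$\dim X_2\leq (m-1)!-2+(m-1)\,(m-1)!=m!-2 .$$
Using $H_{m-1}=H_{m-2}+H_{m-2}s_{m-2}H_{m-2}$, it also gives
$$X_2=X_1+H_{m-1}\theta H_{m-2}+H_{m-1}\theta s_{m-2}H_{m-2}.$$
By step 2, $[c]s_{m-1}=[cs_{m-2}]+c\theta$ lies in $X_2$. The elements $\theta s_{m-1}$ and $\theta s_{m-2}s_{m-1}$ lie in $X^{(4)}$, which is contained in $X_2$ because $\fc_3=H_2t_3H_2$. As $s_{m-1}$ commutes with $H_{m-2}$, we get $X_2s_{m-1}\subset X_2$. Hence $X_2=X$, as required.
\end{proof}

\begin{lemma}\label{lemdim1}
The bimodule $N$ has dimension 1.
\end{lemma}
\begin{proof}
By proposition \ref{propeN}, it is enough to show that one of $x_1,y_1$ annihilates $N$ on the left, the right-hand side being similar. If $N\subset M^j$ or $N\subset M^{j^2}$, this follows from proposition \ref{propeN} and a symmetry.

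Otherwise $N\cap M^j=N\cap M^{j^2}=0$. Put $M'=M^j+M^{j^2}$. By lemma \ref{lemM}, if an element of $M'$ lies in $N$ then so do its two summands. Hence $N\cap M'=0$.

The elements of $y_1A_5r$ vanish in $\cH_5$ and in $W_5$. By lemma \ref{lemM} and $N_5=0$, they lie in $M_5^j+M_5^{j^2}$. Moving $y_1$ and $r$ to the last strands and using $A_n=A_{n-2}A^{(5)}A_{n-3}$, we deduce $(y_1)(r)\subset M'$. In the same way $(x_1)(r')\subset M'$. Since $N\subset(r)+(r')$, we obtain $(x_1)(y_1)N\subset N\cap M'=0$. As $N$ is simple, $x_1N=0$ or $y_1N=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By proposition \ref{propeN} and lemmas \ref{lemdim1} and \ref{lemext}, the sequence (\ref{seqM}) splits. So there is a nonzero bimodule map from $M$ to $N=\chi\otimes\chi'$. It is nonzero on $u=x_1uy_1$ or on $u'=y_1u'x_1$, and in both cases $\chi\neq\chi'$. But $u$ and $u'$ commute with $s_4$, which forces $\chi=\chi'$. This contradiction shows that $N_n=0$ for all $n\geq 3$.
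\end{proof}

\section{The two Temperley-Lieb ideals}\label{secTL}

The Hecke algebra $\sH_n=H_n(1,j)$ has the two Temperley-Lieb quotients $T_n=\sH_n/(r)$ and $T_n^-=\sH_n/(w)$. They are exchanged by the symmetry $s_i\mapsto js_i^{-1}$. We put
$$L_n=(r)\cap(w)\subset\sH_n,\qquad\fd_n=\Ker\chi_1\cap\Ker\chi_j\subset T_n ,$$
and, for $n\geq6$, $\epsilon=e_{m-4}e_{m-2}e_m$.

\begin{lemma}\label{lemTL}\
\begin{enumerate}
\item In $T_4$ one has $e_1x_3\in(w)$. For $n\geq5$, $w$ generates the ideal $\fd_n$ of $T_n$, and $L_n$ has codimension $2c_n-2$ in $\sH_n$.
\item If $n\geq6$, and $S$ stands for $I$ or $\fd$, then $\epsilon S_n=\epsilon S_m=\epsilon e_{m-1}S_{m-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $e_1x_3=e_1(x_3e_2x_3)e_1$, and $x_3e_2x_3$ is conjugate to $w$. Modulo $(w)$ we thus get $e_i=e_ie_{i'}=e_{i'}$ whenever $|i-i'|\geq2$. For $n\geq5$ all the $e_i$ become equal, so $\sH_n/(r,w)=k\times k$. The claims follow; compare \cite[Lemma 6.6]{CM}.

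(ii) By (W1) and (W2), $\epsilon W_n=\epsilon W_m=\epsilon e_{m-1}W_{m-1}$. So an element of $\epsilon S_n$ can be written $e_me_{m-2}e_{m-1}z$, with $z\in e_{m-4}W_{m-1}$ or $z\in e_{m-4}T_{m-1}$ according to the case. The map $z\mapsto e_me_{m-2}e_{m-1}z$ is injective on $T_{m-1}$ and on $T'_{m-1}$, and it preserves the value of $\chi_1$. Hence $z\in\tilde I_{m-1}\cap J_{m-1}=I_{m-1}$, respectively $z\in\fd_{m-1}$. This proves $\epsilon S_n\subset\epsilon e_{m-1}S_{m-1}$, and the inclusions $\epsilon e_{m-1}S_{m-1}\subset\epsilon S_m\subset\epsilon S_n$ are clear.
\end{proof}

To a local ideal $P$ which is a $W_n$-bimodule we attach the spaces
$$\cE=\epsilon P\ \supset\ \cE_1=\epsilon P_m\ \supset\ \cE_2=\epsilon W_mP_{m-1}.$$
Since $\epsilon W_n=\epsilon W_m$ and $s_m$ commutes with $P_{m-1}$, they satisfy
\begin{equation}\label{eqE}
\cE=\cE_1W_n,\qquad \cE_1W_m=\cE_1,\qquad\cE_2s_m=\cE_2 .
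\end{equation}

The next proposition contains Theorem C. In it, $Z_{\alpha,\beta}$ denotes the part of a bimodule $Z$ on which $\Gamma_n$ acts by $\chi_\alpha$ on the left and by $\chi_\beta$ on the right.

\begin{prop}\label{propL}
Let $n\geq6$, and let $Z$ be the quotient of $L_n$ by the ideal of $\sH_n$ generated by $L_{n-1}$. If $n\geq7$, then $Z=0$. If $n=6$, then $Z=Z_{1,j}\oplus Z_{j,1}$.
\end{prop}
\begin{proof}
Let $P$ be the local ideal generated by $w$ in $\sH_n/(L_m)$. It maps onto $\fd_n$ with kernel $Z$, and $P_l$ embeds in $T_l$ for $l\leq m$. By proposition \ref{local}, $(r)P=P(r)=0$. As $Z=P\cap(r)$, it is annihilated on both sides by $(r,w)$. Hence $Z$ is the direct sum of the $Z_{\alpha,\beta}$ for $\alpha,\beta\in\{1,j\}$. By symmetry it suffices to study $\epsilon Z=Z_{1,1}\oplus Z_{1,j}$.

By (W2) and lemma \ref{lemTL}, $\cE_1$ maps bijectively onto $\epsilon\fd_n$. Therefore $\cE=\cE_1\oplus\epsilon Z$.

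If $n\geq7$, then $P_{m-1}$ maps onto $\fd_{m-1}$, so $\cE_2=\cE_1$ by lemma \ref{lemTL} (ii). Now (\ref{eqE}) gives $\cE=\cE_1$, that is $\epsilon Z=0$.

Let $n=6$. The space $e_1\fd_4e_1$ is spanned by $e_1x_3$, which lies in the image of $P_4$. Lemma \ref{lemTL} (ii) then gives $\cE_1e_1\subset\cE_2$, whence $\cE_1s_5e_1\subset\cE_1$. This means that the elements of $\cE_1s_5$ have no component in $Z_{1,1}$. So $\cE_1\oplus Z_{1,j}$ is a right $W_6$-module. It equals $\cE$ by (\ref{eqE}), and $Z_{1,1}=0$.
\end{proof}

\section{The algebra $K_n$ as a $\Z$-module}\label{secZ}

This section proves Theorem A. For $i\geq0$, let $\fa_i(n)$ be the kernel of the surjection
$$A_n\to2^i\Lambda_n/2^{i+1}\Lambda_n,\qquad z\mapsto2^iz .$$
It is an ideal, stable under the symmetries, and it contains the image of $\fa_i(n-1)$. Clearly $\fa_0(n)=0$.

Let $\ft_n$ be the intersection of the kernels of the six maps obtained from $A_n\to T_n$ by the symmetries. It contains $(\bb)$, and $\ft_n/(\bb)$ is the direct sum of $L_n$ and of its analogues in the other two Hecke algebras. By lemma \ref{lemTL} (i), $\ft_n$ has codimension $3(2c_n-3)$ for $n\geq5$.

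\begin{theo}\label{layers}
For $n\geq5$, one has $\fa_1(n)=(\bb)$, $\fa_2(n)=\ft_n$, $\fa_3(n)=(s_1-s_2)$ and $16\Lambda_n=0$.
\end{theo}

\subsection{Lower bounds}

\begin{lemma}\label{identity}
In $O\Gamma_3$ one has $x_1\qq=8x_1-12\,w-12\,x_1y_2x_1-27\,uy_2x_1$.
\end{lemma}
\begin{proof}
We check this in the irreducible representations of $\Gamma_3$ in characteristic 0. The element $\qq$ acts by 8 in the three linear characters and by 0 elsewhere. The three 2-dimensional representations are Hecke algebra modules, and in them $p_1^\alpha p_2^\alpha p_1^\alpha=\frac13p_1^\alpha$. The 3-dimensional one is given by $s_1=\mathrm{diag}(1,j,j^2)$ and $s_2=\kappa s_1\kappa$, where $\kappa$ is the involution with entries $-\frac13$ on the diagonal and $\frac23$ elsewhere.

In each representation where $x_1\neq0$, all the terms are multiples of $x_1$, with the following coefficients.
$$\begin{array}{l|cccc}
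\text{eigenvalues of }s_1 & x_1\qq & w & x_1y_2x_1 & uy_2x_1\\ \hline
j & 8&0&0&0\\
1,j & 0&2/3&0&0\\
j,j^2 & 0&0&2/3&0\\
1,j,j^2 & 0&4/9&4/9&-8/81
\end{array}$$
The identity holds in every row.
\end{proof}

\begin{prop}\label{detect}
The element $\qq$ is divisible by 4 in each $\hat H_n(\alpha,\beta)$, and by 2 in $\hat W_n$. Suppose that $\xi,z\in O\Gamma_n$ satisfy $\xi=4z$ in $\Lambda_n$. Then the image of $z$ in $T_n$ is the sum of the images of $\xi/4\in\hat H_n(1,j)$ and of $\xi/2\in\hat W_n$.
\end{prop}
\begin{proof}
Write $\qq=e_1\qq+x_1\qq+y_1\qq$. In $\hat H_n(1,j)$, lemma \ref{identity} and a symmetry give
$$x_1\qq=8x_1-12w,\qquad e_1\qq=8e_1-12r,\qquad y_1\qq=0 .$$
So $\qq/4$ exists and maps to $w$ in $T_n$.

The algebra $\hat W_3$ is torsion-free. Its defining relations fail in $\chi_1$ and in the two 2-dimensional representations having the eigenvalue 1. So in $\hat W_3$ we have $e_1\qq=0$ and, by the table above, $uy_2x_1=-\frac29w$. This gives
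$$x_1\qq=8x_1-12x_1y_2x_1-6w .$$
By symmetry $y_1\qq$ is also divisible by 2, and $y_1\qq/2=y_1(y_1\qq/2)$ vanishes in $T_n$. So $\qq/2$ exists and maps to $w$ in $T_n$ as well.

Now write $\xi=4z+\sum g_i\qq h_i$ in $O\Gamma_n$. The two images in the statement are $z+\sum g_iwh_i$ and $\sum g_iwh_i$. Their sum is $z$, since $T_n$ has characteristic 2.
\end{proof}

\begin{prop}\label{almost}
Let $n\geq5$. Then $\fa_1(n)=(\bb)$, $\fa_3(n)=(s_1-s_2)$ and $16\Lambda_n=0$. Moreover $\fa_2(n)\subset\ft_n$, with equality for $n=5$.
\end{prop}
\begin{proof}
By proposition \ref{detect}, $\Lambda_n$ maps onto the free $O/4O$-modules $\hat H_n(\alpha,\beta)/4$. Hence $\fa_1(n)\subset(\bb)$. Taking $\xi=0$ in the same proposition shows that $4z=0$ in $\Lambda_n$ implies $z=0$ in $T_n$. If $4z=8z'$, we apply this to $z-2z'$. Using the symmetries we get $\fa_2(n)\subset\ft_n$.

By theorem \ref{known} (iv), $16\Lambda_5=0$, and $\fa_1(5)$, $\fa_2(5)$, $\fa_3(5)$ have codimensions $3\cdot119$, $3\cdot81$ and $3$. The first two numbers are the codimensions of $(\bb)$ and of $\ft_5$. So $\fa_1(5)=(\bb)$ and $\fa_2(5)=\ft_5$. It follows that $\fa_1(n)=(\bb)$ and $16\Lambda_n=0$ for all $n\geq5$.

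The symmetry $s_i\mapsto js_i$ grades $A_5/\fa_3(5)$ by $\Z/3$. The three homogeneous components have the same dimension, which must be 1. Hence $s_1^{-1}s_2$ is a scalar in this quotient, and $s_1=s_2$ by the braid relation. So $A_n/\fa_3(n)$ is a graded quotient of $A_n/(s_1-s_2)=k[s]/(s^3-1)$. It is nonzero by lemma \ref{eight}, so it is the whole of it.
\end{proof}

\subsection{Six strands}

By proposition \ref{propL}, $\ft_n$ is generated by $\ft_6$ for $n\geq 6$. So theorem \ref{layers} will follow from proposition \ref{almost} once we know that $\fa_2(6)=\ft_6$. This does not follow formally from the case $n=5$, because $L_6$ is not generated by $L_5$. We need one more lemma, which is essentially the construction of the Burau representation.

\begin{lemma}\label{burau}
Let $\lambda$ be a vector of a $k\Gamma_6$-module such that $s_i\lambda=j\lambda$ for $i\leq4$ and $y_5\lambda=0$. Then the ideal $(y_1)$ annihilates $\lambda$.
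\end{lemma}
\begin{proof}
Put $\lambda_6=\lambda$ and $\lambda_i=s_i\lambda_{i+1}$ for $i=5,\dots,1$. The braid relations give $s_l\lambda_i=j\lambda_i$ for $l\notin\{i-1,i\}$. For $l\leq4$ we have $j\lambda_{l+1}=s_{l+1}s_l\lambda_{l+2}$ and $y_ls_{l+1}s_l=s_{l+1}s_ly_{l+1}$. By descending induction, $y_l\lambda_{l+1}=0$ for all $l\leq 5$. Hence $s_l$ preserves the span of $\lambda_{l+1}$ and $\lambda_l$, and $y_l$ annihilates it. So the $\lambda_i$ span a submodule annihilated by every $y_l$.
\end{proof}

\begin{prop}\label{six}
One has $\fa_2(6)=\ft_6$.
\end{prop}
\begin{proof}
By proposition \ref{propL}, $\ft_6/(\ft_5)$ is the direct sum of six bimodules $Z_{\alpha,\beta}$ with $\alpha\neq\beta$, which the symmetries permute transitively. The sub-bimodule $\fa_2(6)/(\ft_5)$ is the sum of its intersections with them. It is therefore enough to show that the image $\fa'$ of $\fa_2(6)$ in $\sH_6$ contains $Z_{1,j}$ modulo $(L_5)$.

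Let $\mathfrak k=\Ker(A_6\to\sH_6)$ and $R=\Lambda_6/(8\Lambda_6+4\mathfrak k)$. Then $4R\simeq\sH_6/\fa'$, with $(L_5)\subset\fa'\subset L_6$. Let $Y\subset V\subset 4R$ be the ideals corresponding to $L_6\subset(w)$, so that $V/Y\simeq\fd_6$. Let $V_l$ be the image in $4R$ of the ideal $(w)$ of $\sH_l$, so that $V_5\simeq\fd_5$. With $\epsilon=e_1e_3e_5$, the space $\epsilon Y$ is the image of $Z_{1,j}$. We have to prove that $\epsilon Y=0$.

Let $P$ be the ideal of $R$ generated by $u,u'$. For $l\leq 6$, let $P_l$ be the image in $R$ of the ideal $(u,u')$ of $O\Gamma_l$.

\emph{Step 1: for $l=5,6$, the kernel of $P_l\to I_l$ is $V_l$.} By lemma \ref{identity}, $12w=-27uy_2x_1$ in $R$. Hence $V_l\subset P_l$, and also
\begin{equation}\label{Vinu}
V\subset RuR=Ruy_1R .
\end{equation}
Conversely, let $\xi\in(u,u')\subset O\Gamma_l$ vanish in $W_l$. By Theorem B it vanishes in $A_l$, so $\xi=2\xi'$ in $\Lambda_l$. It also vanishes in every $\hat H_l(\alpha,\beta)$, so $\xi'$ vanishes in $\cH_l$. Since $\fa_1(l)=(\bb)$, we get $\xi=4z$ in $\Lambda_l$ for some $z$.

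Apply proposition \ref{detect}, transported by the symmetry $s_i\mapsto js_i^{-1}$. It shows that the image of $z$ in $T_l^-$ is that of $\xi/2\in\hat W_l^j$. By lemma \ref{lemM}, $u$ and $u'$ are divisible by 2 in $\hat W_l^j$. Their halves satisfy $u/2=(u/2)y_1$ and $u'/2=y_1(u'/2)$, so they vanish in $T_l^-$. Hence $z$ maps into the ideal $(w)$ of $\sH_l$, and the image of $\xi$ in $R$ lies in $V_l$.

\emph{Step 2: $P$ is local and is a $W_6$-bimodule.} Take $l=5$ and $\xi$ as in step 1. Since $V_5$ embeds in $T_5$, proposition \ref{detect} shows that $\xi=0$ in $R$ as soon as $\xi/2\in\hat W_5$ vanishes in $T_5$. This applies to $\xi=2u$ and $\xi=2u'$. It also applies to the product, in either order, of an element of $(u,u')$ and a defining relation of $\hat W_5$. So $2P=0$, and $r,r'$ annihilate $P_5$ on both sides. We conclude by proposition \ref{local}.

\emph{Step 3.} We use the spaces $\cE\supset\cE_1\supset\cE_2$ attached to $P$ in section \ref{secTL}. By step 1, $P/Y$ is an extension of $I_6$ by $\fd_6$, and $P_5$ is an extension of $I_5$ by $\fd_5$. By (W2) and lemma \ref{lemTL} (ii), applied to $I$ and to $\fd$, the space $\cE_1$ maps bijectively onto $\epsilon(P/Y)$. So
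$$\cE=\cE_1\oplus\epsilon Y .$$
Let $\lambda:\cE\to\epsilon Y$ be the projection. It commutes with the right action of $\Gamma_5$, so $\lambda(\xi s_i)=j\lambda(\xi)$ for $\xi\in\cE$ and $i\leq4$.

By lemma \ref{lemTL} (ii), $\cE_2$ maps onto $\epsilon I_6$, so $\cE=\cE_2+\epsilon V$. As $Vy_5=0$, (\ref{eqE}) gives $\cE y_5\subset\cE_2\subset\cE_1$. Hence $\lambda(\cE y_5)=0$.

Now let $\Gamma_6$ act on $\Hom_k(\cE,\epsilon Y)$ by $(g\mu)(\xi)=\mu(\xi g)$. Lemma \ref{burau} applies to $\lambda$ and shows that it vanishes on $\cE\cdot(y_1)$. By (\ref{Vinu}), this space contains $\epsilon Y$. Since $\lambda$ is the identity on $\epsilon Y$, we get $\epsilon Y=0$.
\end{proof}

This completes the proof of theorem \ref{layers}.

\begin{proof}[Proof of Theorem A]
Let $n\geq5$ and $d_i=\dim_k2^i\Lambda_n/2^{i+1}\Lambda_n$. Theorem B and theorem \ref{layers} give
$$d_0=3((2n-1)!!-2c_n+2),\quad d_1=3(n!-1),\quad d_2=3(2c_n-3),\quad d_3=3,\quad d_4=0 .$$
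As $O$ is unramified over $\Z_2$, the multiplicity of $\Z/2^i$ in $\Z_2\otimes K_n$ is $d_{i-1}-d_i$. This is the stated decomposition, and $d_0+d_1+d_2+d_3=3((2n-1)!!+n!-1)$. For $n\geq7$ we have $K_n=\Z_2\otimes K_n$ by theorem \ref{known} (iii).

Finally, the four algebras $A_n/\fa_i(n)$, $0\leq i\leq3$, embed in products of Birman-Wenzl algebras, of Hecke algebras, of Temperley-Lieb algebras and of copies of $k$, respectively. These embeddings are compatible with adding a strand, which is injective on each of these algebras. So $\Lambda_n\to\Lambda_{n+1}$ is injective on every layer $2^i\Lambda_n/2^{i+1}\Lambda_n$, and therefore injective.
\end{proof}

\begin{thebibliography}{MW}

\bibitem[BF]{BF} P. Bellingeri, L. Funar, \emph{Polynomial invariants of links satisfying cubic skein relations}, Asian J. Math. 8 (2004), 475--510.

\bibitem[CM]{CM} M. Cabanes, I. Marin, \emph{On ternary quotients of cubic Hecke algebras}, arXiv:1010.1465. Numbering refers to the version dated February 4, 2012.

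\bibitem[E]{E} J. Enyang, \emph{Cellular bases for the Brauer and Birman-Murakami-Wenzl algebras}, J. Algebra 281 (2004), 413--449.

\bibitem[F]{F} L. Funar, \emph{On the quotients of cubic Hecke algebras}, Comm. Math. Phys. 173 (1995), 513--558.

\bibitem[GL]{GL} J. J. Graham, G. I. Lehrer, \emph{Cellular algebras}, Invent. Math. 123 (1996), 1--34.

\bibitem[M1]{M1} I. Marin, \emph{The cubic Hecke algebra on at most 5 strands}, J. Pure Appl. Algebra 216 (2012), 2754--2782.

\bibitem[M2]{M2} I. Marin, \emph{A maximal cubic quotient of the braid algebra}, arXiv:1811.04964.

\bibitem[MW]{MW} I. Marin, E. Wagner, \emph{Markov traces on the Birman-Wenzl-Murakami algebras}, arXiv:1403.4021.

\bibitem[Mo]{Mo} H. R. Morton, \emph{A basis for the Birman-Wenzl algebra} (based on joint work with A. J. Wassermann), arXiv:1012.3116.

\bibitem[O]{O} S. Yu. Orevkov, \emph{Markov trace on the Funar algebra}, arXiv:1206.0765.

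\bibitem[X]{X} C. Xi, \emph{On the quasi-heredity of Birman-Wenzl algebras}, Adv. Math. 154 (2000), 280--298.

\end{thebibliography}

\end{document}
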